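\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,latexsym}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\sRep}{{\rm sRep}}
\newcommand{\Vect}{{\rm Vect}}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\fmod}{{\rm mod}}
\newcommand{\ot}{\otimes}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
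\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}

\begin{document}

\title[Module categories over infinite supergroup schemes]{Exact module categories over infinite affine supergroup schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{affine supergroup scheme; tensor category; exact module category; Ore extension; quantum torus; Frobenius twist}

\begin{abstract}
Let $\cG$ be an affine supergroup scheme of finite type over an algebraically closed field $k$ of characteristic $0$ or $p>2$, and let $G$ be its reduced identity component. We determine exactly when all indecomposable exact module categories over $\sRep(\cG)$ are geometrical. For $k=\Fp$ this happens if and only if $G$ is solvable, and the module categories are then parameterized by closed subgroup schemes with an equivariant Brauer--Wall class. Over any $k$ of characteristic $p$, we classify {\em all} indecomposable exact module categories when $\cG$ is connected and $G$ is solvable: they are the toral twists of the geometrical ones. Neither semisimplicity nor finiteness of the rank is assumed. When $G$ is not solvable, we use infinite Steinberg tensor products to construct continuum many non-geometrical exact module categories that admit a dimension function.
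\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Let $\cG$ be an affine supergroup scheme of finite type over an algebraically closed field $k$ of characteristic $0$ or $p>2$. If $\cG$ is finite, the exact module categories over $\sRep(\cG)$ come from projective representations of subgroup schemes. This is due to Etingof and Ostrik \cite{EO} for finite groups, and to Gelaki \cite{G1,G2} for finite group and supergroup schemes. For infinite $\cG$ the same construction gives only a part of the exact module categories, called {\em geometrical} in \cite{G1,G2}, and both papers leave the classification of the rest open. The related results known to us concern fiber functors, or semisimple module categories of finite rank, over $\mathbb{C}$. See \cite{EG} for unipotent groups, \cite{G4} for finite extensions of tori, and \cite{G3} for connected solvable groups.

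The aim of this paper is to find out for which $\cG$ the geometrical module categories are the only ones, and to solve the classification problem for solvable groups in positive characteristic. We allow arbitrary exact module categories, so they may be non-semisimple and may have infinitely many simple objects.

Let $G$ be the reduced identity component of $\cG$. We prove in Theorem \ref{main} that every indecomposable exact module category over $\sRep(\cG)$ is geometrical if and only if one of the following holds:
\begin{itemize}
\item ${\rm char}(k)=0$ and $\dim G\le 1$;
\item ${\rm char}(k)=p$, $G$ is solvable, and either $k=\Fp$ or $G$ has rank $\le 1$.
\end{itemize}
In these cases the module categories are parameterized by pairs $(\cH,B)$, where $\cH\subset\cG$ is a closed supergroup subscheme and $B$ is a finite dimensional simple superalgebra with an $\cH$-action, up to conjugation and equivariant Morita equivalence. Only $G$ is restricted here; the odd part, the infinitesimal part and the component group of $\cG$ are arbitrary.

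Over a field of characteristic $p$ larger than $\Fp$, quantum tori give non-geometrical module categories. We show in Theorem \ref{toral} that for connected $\cG$ with solvable $G$ they are the only new phenomenon. Every indecomposable exact module category is then obtained from a geometrical one by twisting with a bicharacter of a lattice, and we determine when two such twists are equivalent.

If $G$ is not solvable, there are non-geometrical examples coming from fiber functors on $\Rep(SL_2)$ that do not preserve dimensions (see \cite{Bi}). One might hope that all non-geometrical examples over $\Fp$ violate dimensions in this way. Theorem \ref{tails} shows that this is false. In characteristic $p$ there are continuum many non-geometrical exact module categories with a function $d$ satisfying $d(V\ot Y)=\dim(V)d(Y)$.

We work with the internal endomorphism algebra $A$ of a simple object, rather than with sheaves on $\cG$. The module category is geometrical exactly when $A$ has a finite dimensional representation. To produce one, we restrict to $G$ and obtain an iterated Ore extension of a quantum torus. An Ore presentation of this kind was found by Gelaki \cite{G3} for the twisted function algebras $\cO(G)_J$ over $\mathbb{C}$. Our proof uses the local slice argument for $\Ga$-actions (see \cite{CM}), together with the known finiteness of differential Ore extensions over their centers in characteristic $p$ \cite{LP,BZ}. The examples in Theorem \ref{tails} are suggested by the $p$-adic weights of the hyperalgebra \cite{H}.

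We do not obtain a classification for non-solvable $G$, nor in characteristic $0$ when $\dim G\ge 2$. For disconnected $\cG$ we obtain one only in the cases listed above.

\section{Preliminaries}\label{prelim}

All supergroup schemes are affine and of finite type over $k$, all subgroup schemes are closed, and all morphisms in our categories are even. We write $\Pi$ for the parity shift.

\subsection{Supergroup schemes and their quotients}\label{quot}
Let $\cG_0$ be the even part of $\cG$. The {\em body} of $\cG$ is the smooth connected group $G:=(\cG_0)_{\rm red}^0$. The quotient $\cG/G$ is finite. We say that $\cG$ is {\em virtually solvable} if $G$ is solvable, and {\em connected} if $\cG_0$ is connected. The {\em rank} of $G$ is the dimension of a maximal torus. We denote by $X(\cG)$ the finitely generated group of characters $\cG\to\Gm$.

For $\cH\subset\cG$, the superscheme $\cG/\cH$ is affine if and only if $\cG_0/\cH_0$ is affine \cite[Corollary 8.15]{MZ}. Homogeneous spaces of smooth connected solvable groups are affine, and affineness passes up and down finite surjective morphisms. Hence $\cG/\cH$ is affine for {\em every} $\cH$ if $\cG$ is virtually solvable.

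Suppose $\cG/\cH$ is affine. Let $Z:=\cO(\cG/\cH)$, and let $\n\subset Z$ be the ideal of the base point. We use the following standard facts \cite{Ma,MZ,Z}.
\begin{itemize}
\item $\cO(\cG)$ is faithfully flat over $Z$ and injective as an $\cH$-module, and $\n\cO(\cG)$ is the defining ideal of $\cH$.
\item $\Ind_{\cH}^{\cG}$ is an equivalence from $\cH$-supermodules to $\cG$-equivariant $Z$-supermodules, with inverse $Y\mapsto Y/\n Y$. In particular, it is exact and faithful.
\item $(\Ind_{\cH}^{\cG}W)\ot_Z\cO(\cG)\cong W\ot\cO(\cG)$ for every $\cH$-supermodule $W$.
\end{itemize}

\subsection{Module categories and algebras}\label{modcat}
As in \cite[Section 2]{G2}, module categories are locally finite abelian categories with a biexact action. A module category $\cM$ over $\sRep(\cG)$ is exact if and only if $I\ot Y$ is injective in $\Ind(\cM)$ for every $Y\in\cM$ and every injective $\cG$-supermodule $I$. If $\cM$ is exact and indecomposable and $X,Y\in\cM$ are simple, then $X$ is a subquotient of $V\ot Y$ for some $V\in\sRep(\cG)$.

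A {\em $\cG$-algebra} is an algebra $A$ in $\Ind(\sRep(\cG))$. Let $\Mod_{\cG}(A)$ be the category of equivariant right $A$-supermodules. Let $\fmod_{\cG}(A)$ be the full subcategory of quotients of the modules $V\ot A$, $V\in\sRep(\cG)$. If $\cG/\cH$ is affine and $E$ is an $\cH$-algebra, then by \ref{quot},
\begin{equation}\label{indeq}
\Mod_{\cG}(\Ind_{\cH}^{\cG}E)\cong\Mod_{\cH}(E).
\end{equation}

\begin{definition}\label{eda}
A $\cG$-algebra $A$ is an {\em exact division algebra} if the following hold:
\begin{enumerate}
\item $A$ is a simple object of $\Mod_{\cG}(A)$.
\item $V\ot A$ has finite length for every $V\in\sRep(\cG)$, and the simple objects of $\Mod_{\cG}(A)$ have only scalar endomorphisms.
\item The simple objects of $\Mod_{\cG}(A)$ are projective as $A$-modules.
\end{enumerate}
\end{definition}

\begin{proposition}\label{dict}
The following hold:
\begin{enumerate}
\item Let $\cM$ be an indecomposable exact module category over $\sRep(\cG)$, and let $X\in\cM$ be simple. Then $A:=\underline{\Hom}(X,X)$ is an exact division algebra, and $\cM\cong\fmod_{\cG}(A)$.
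\item Let $\cG/\cH$ be affine, and let $E$ be an exact division algebra over $\cH$. Then $\fmod_{\cH}(E)$ is an indecomposable exact module category over $\sRep(\cG)$. Moreover, $\underline{\Hom}(Y,Y)=\Ind_{\cH}^{\cG}\End_E(Y)$ for every object $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The equivalence is given by $\underline{\Hom}(X,-)$; see \cite[Theorem 3.17]{EO} and \cite[Section 2.3]{G1}. It gives conditions (1) and (2) of Definition \ref{eda}. Let $0\to Y'\to V\ot A\to Y\to 0$ be exact. Since $\cO(\cG)\ot Y'$ is injective, the sequence splits after tensoring with $\cO(\cG)$. Forgetting the $\cG$-action, we see that $Y$ is a summand of a free $A$-module.

(2) The category is locally finite by Definition \ref{eda}(2), and all of its objects are projective over $E$. The space of morphisms $Y'\to\cO(\cH)\ot Y$ is the space of even $E$-linear maps $Y'\to Y$, so it is an exact functor of $Y'$. Hence $\cO(\cH)\ot Y$ is injective. An injective $\cG$-supermodule is injective over $\cH$, so it is a summand of a sum of copies of $\cO(\cH)$ and $\Pi\cO(\cH)$. This proves exactness.

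Every object of $\sRep(\cH)$ is a subquotient of an object of $\sRep(\cG)$. Thus the simple object $E$ generates the category, which is therefore indecomposable. The last claim is Frobenius reciprocity.
\end{proof}

\begin{lemma}\label{faith}
Let $A$ be an exact division algebra, let $0\ne Y\in\Mod_{\cG}(A)$, and let $S$ be a nonzero left $A$-module. Then $Y\ot_AS\ne 0$.
\end{lemma}

\begin{proof}
Every object of $\Mod_{\cG}(A)$ is a directed union of projective $A$-modules, hence flat. So $-\ot_AS$ is exact on $\Mod_{\cG}(A)$. Since $A$ is a subquotient of $V\ot Y$ for some $V$, the space $S$ is a subquotient of $V\ot(Y\ot_AS)$.
\end{proof}

\section{Geometrical module categories}\label{geom}

Consider $\Vect$ as a module category over $\sRep(\cG)$ via the forgetful functor. We call an indecomposable exact module category $\cM$ {\em geometrical} if there is a nonzero module functor $\cM\to\Vect$. (The definition in \cite{G1,G2} is phrased in terms of the adjoint functor, whose values are in general ind-objects.)

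\begin{lemma}\label{fd}
Let $A$ be an exact division algebra. Then $\fmod_{\cG}(A)$ is geometrical if and only if $A$ has a nonzero finite dimensional module.
\end{lemma}

\begin{proof}
A finite dimensional left module $S$ gives the module functor $-\ot_AS$. Conversely, a nonzero module functor $F$ is exact, so $F(A)\ne 0$. A morphism $V\to A$ gives a morphism $V\ot A\to A$, hence a linear map $V\ot F(A)\to F(A)$. These maps define an action of $A$ on $F(A)$.
\end{proof}

An ideal of finite codimension in a superalgebra contains a graded one. So in Lemma \ref{fd} it does not matter whether we consider left or right modules, graded or not.

\begin{lemma}\label{fiber}
Let $\cG/\cH$ and $\cG/\cH'$ be affine, let $E$ be an $\cH$-algebra, and let $E'$ be an $\cH'$-algebra.
\begin{enumerate}
\item If $\Ind_{\cH}^{\cG}E$ has a nonzero finite dimensional module, then so does $E$.
\item Suppose $E$ and $E'$ have supercenter $k$, and $\Ind_{\cH}^{\cG}E\cong\Ind_{\cH'}^{\cG}E'$ as $\cG$-algebras. Then there is $g\in\cG(k)$ such that $\cH=g\cH'g^{-1}$, and $E$ is isomorphic to the $g$-conjugate of $E'$.
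\end{enumerate}
\end{lemma}

\begin{proof}
(1) A simple finite dimensional supermodule is killed by a maximal ideal of the supercentral subalgebra $\cO(\cG/\cH)$. After translating by an element of $\cG(k)$, this ideal is $\n$. The quotient of $\Ind_{\cH}^{\cG}E$ by $\n$ is $E$.

(2) By \ref{quot}, the supercenters of the two algebras are $\cO(\cG/\cH)$ and $\cO(\cG/\cH')$. We thus get an equivariant isomorphism $\cG/\cH\cong\cG/\cH'$. It sends the base point to some $g\cH'$, and we compare the stabilizers and the fibers at these points.
\end{proof}

By a {\em pair} $(\cH,B)$ we mean a subgroup scheme $\cH\subset\cG$ with affine quotient, together with a finite dimensional simple superalgebra $B$ on which $\cH$ acts. Set
$$\cN(\cH,B):=\fmod_{\cH}(B).$$
Two pairs are {\em equivalent} if, after conjugation by an element of $\cG(k)$, the subgroup schemes coincide and the superalgebras are equivariantly Morita equivalent. Thus the second entry is a class in the equivariant Brauer--Wall group of $\cH$.

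Replacing $B$ by $\End_B(Y)$, for a simple object $Y$, gives an equivalent pair in which $B$ is an exact division algebra. So $\cN(\cH,B)$ is indecomposable and exact by Proposition \ref{dict}. It is geometrical, since $B$ is a quotient of $\Ind_{\cH}^{\cG}B$.

\begin{theorem}\label{geomthm}
Let $\cG$ be virtually solvable.
\begin{enumerate}
\item If an exact division algebra $A$ has a nonzero finite dimensional module, then $A\cong\Ind_{\cH}^{\cG}B$ for some pair $(\cH,B)$.
\item The assignment $(\cH,B)\mapsto\cN(\cH,B)$ is a bijection between equivalence classes of pairs and equivalence classes of geometrical module categories over $\sRep(\cG)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\m\subset A$ be a maximal graded ideal of finite codimension, and let $\pi:A\to B:=A/\m$ be the projection. Consider the equivariant algebra map
$$\theta:A\to B\ot\cO(\cG),\qquad \theta(a)(g)=\pi(g^{-1}a).$$
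It is injective by Definition \ref{eda}(1).

Let $I\subset\cO(\cG)$ be the ideal generated by the coefficients of the elements of $\theta(\m)$. Its $R$-points are the $g\in\cG(R)$ with $g^{-1}\m_R\subset\m_R$. Such an inclusion is an equality, because both quotients are free $R$-modules of the same finite rank. So $I$ is the defining ideal of the stabilizer $\cH$ of $\m$. Hence $\cH$ acts on $B$, and $\theta(A)$ is contained in $E:=\Ind_{\cH}^{\cG}B$. Let $Z$ and $\n$ be as in \ref{quot}.

The equivariant $Z$-submodule $Z\theta(A)\subset E$ maps onto $E/\n E=B$, so it equals $E$. It follows that $E\theta(\m)=Z\theta(\m)$ is a two-sided ideal of $E$. Extend scalars from $Z$ to $\cO(\cG)$. This ideal becomes the ideal of $B\ot\cO(\cG)$ generated by $\theta(\m)$. Since $B$ is a central simple superalgebra, the latter is $B\ot I=B\ot\n\cO(\cG)$. By faithful flatness, $E\theta(\m)=\n E$.

Therefore $E\ot_AB=E/\n E=B$, and so $(E/\theta(A))\ot_AB=0$. By Lemma \ref{faith}, $\theta(A)=E$.

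(2) Surjectivity follows from (1), Lemma \ref{fd} and (\ref{indeq}). An equivalence $\cN(\cH,B)\cong\cN(\cH',B')$ sends a simple object $Y$ to a simple object $Y'$. It induces an isomorphism
$$\Ind_{\cH}^{\cG}\End_B(Y)\cong\Ind_{\cH'}^{\cG}\End_{B'}(Y'),$$
and the pairs are equivalent by Lemma \ref{fiber}(2). The converse is clear.
\end{proof}

\begin{remark}
Let $S\ne 0$ be a finite dimensional projective superrepresentation of $\cH$, and let ${\rm Cl}_1$ be the Clifford algebra on one odd generator. The choices $B=\End(S)$ and $B=\End(S)\ot{\rm Cl}_1$ give the two families of \cite[Section 6]{G2}. Further classes occur when $\cH$ has a subgroup of index $2$, since $\cH$ may then act on $B$ by conjugation with odd elements. For example, $\cG=\mathbb{Z}/2\mathbb{Z}$ has six classes of pairs. They match the six indecomposable exact module categories over $\sRep(\cG)=\Rep((\mathbb{Z}/2\mathbb{Z})^2)$.
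\end{remark}

\section{Exact module categories over virtually solvable supergroup schemes}\label{solv}

In this section $\cG$ is virtually solvable, $U$ is the unipotent radical of its body $G$, and $A$ is an exact division algebra over $\cG$. By the Lie--Kolchin theorem, every nonzero rational $G$-supermodule contains a nonzero semi-invariant that is homogeneous for the parity.

\subsection{Restriction to the body}\label{body}
The functor
$$\Ind_G^{\cG}:\Mod_G(A)\to\Mod_{\cG}(A)$$
is exact and faithful. It sends $A$ to $\cO(\cG/G)\ot A$, which has finite length. Hence $A$ has finite length in $\Mod_G(A)$, and the morphism spaces between its subquotients and their twists by characters are finite dimensional.

Fix a simple quotient $Y$ of $A$ in $\Mod_G(A)$. Since $Y$ is finitely generated, $G$ acts rationally on the superalgebra $\End_A(Y)$ of all $A$-linear endomorphisms of $Y$. Let $D$ be its even part.

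\begin{lemma}\label{restr}
We have $D^G=k$, and every nonzero semi-invariant of $D$ is invertible. Moreover, $Y$ is a free left $D$-module of finite rank.
\end{lemma}

\begin{proof}
Set $\widetilde D:=\End_A(Y)$, and let $Y'$ be a simple object of $\Mod_G(A)$. A homogeneous semi-invariant of weight $\psi$ in $\Hom_A(Y',Y)$ is a morphism to $Y$ from $\psi\ot Y'$ or from its parity shift. So it is zero or invertible. Taking $Y'=Y$ gives the first two claims, and shows that $\widetilde D$ is free of rank $1$ or $2$ over $D$.

It also follows that $\Hom_A(Y',Y)$ is either zero, or a free $\widetilde D$-module of rank $1$ with no nontrivial $G$-stable graded submodules. Apply the left exact functor $\Hom_A(-,Y)$ to a composition series of $A$. We obtain a finite filtration of $Y=\Hom_A(A,Y)$ whose nonzero subquotients are free of rank $1$ over $\widetilde D$.
\end{proof}

By Lemma \ref{restr}, the weights of the semi-invariants of $D$ form a subgroup $L_D\subset X(G)$, and
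$$D^U=\bigoplus_{\psi\in L_D}kd_\psi,\qquad d_\psi d_{\psi'}=c_D(\psi,\psi')\,d_{\psi'}d_\psi,$$
where the $d_\psi$ are units and $c_D$ is an alternating bicharacter. Thus $D^U$ is a quantum torus.

\subsection{Ore extensions}

\begin{lemma}\label{ore}
We have $D=D^U[x_1;\partial_1]\cdots[x_s;\partial_s]$, where $s\le\dim U$ and the $\partial_i$ are $k$-linear derivations.
\end{lemma}

\begin{proof}
Choose a chain $U=U_0\supset U_1\supset\cdots\supset 1$ of smooth connected normal subgroups of $G$ with $U_{i-1}/U_i\cong\Ga$. Fix $i$, and set $R:=D^{U_{i-1}}$ and $R':=D^{U_i}$. Assuming $R'\ne R$, we show that $R'=R[x;\partial]$.

Write the coaction of $\Ga$ on $R'$ as $y\mapsto\sum_j\delta_j(y)t^j$, and let $\deg y$ be its degree in $t$. We have
\begin{equation}\label{iter}
\delta_j\delta_l=\binom{j+l}{j}\delta_{j+l}.
\end{equation}
Let $n$ be the least positive degree of an element of $R'$. The set $\{\delta_n(y)\mid\deg y\le n\}$ is a nonzero ideal of $R$. It is $G$-stable, since $G$ acts on $\Ga$ by scalings. So it contains a semi-invariant, which is a unit of $D^U\subset R$. Hence there is $x\in R'$ with $\deg x=n$ and $\delta_n(x)=1$. For $a\in R$ the commutator $[x,a]$ has degree $<n$, so it lies in $R$. Thus $\partial:=[x,-]$ is a derivation of $R$.

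We claim that $n$ divides the degree $m>0$ of any $y\in R'$. Let $j$ be the largest power of $p$ dividing $m$, with $j=1$ in characteristic $0$. Then $\binom{m}{j}\ne 0$ in $k$, so $\delta_{m-j}(y)$ has degree exactly $j$ by (\ref{iter}). Hence $j\ge n$. Taking $y=x$ shows that $n$ is a power of $p$ (respectively, $n=1$). So $n$ divides $j$, and the claim follows.

Now $\delta_m(y)\in R$, and $y-\delta_m(y)x^{m/n}$ has degree $<m$. So the powers of $x$ span $R'$ over $R$. They are independent, by comparison of leading coefficients.
\end{proof}

The next lemma is known \cite{LP,BZ}; we include the short proof.

\begin{lemma}\label{pi}
Suppose ${\rm char}(k)=p$. Let $R$ be a finite module over a finitely generated central subalgebra, and let $\partial$ be a $k$-linear derivation of $R$. Then $R[x;\partial]$ is also a finite module over a finitely generated central subalgebra.
\end{lemma}

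\begin{proof}
Let $R$ be finite over the central subalgebra $k[z_1,\dots,z_r]$. Then $R$ is finite over $C:=k[z_1^p,\dots,z_r^p]$, and $\partial(C)=0$. So $\partial$ lies in the Noetherian $C$-module $\End_C(R)$. Hence $\partial^{p^l}=\sum_{i<l}c_i\partial^{p^i}$ for some $l$ and some $c_i\in C$. Since $[x^{p^i},-]=\partial^{p^i}$ on $R$, the element $w:=x^{p^l}-\sum_{i<l}c_ix^{p^i}$ is central. Finally, $R[x;\partial]$ is finite over $C[w]$.
\end{proof}

\begin{proposition}\label{crit}
Suppose that $\dim G\le 1$, or that ${\rm char}(k)=p$ and the values of $c_D$ are roots of unity. Then $A$ has a nonzero finite dimensional module.
\end{proposition}

\begin{proof}
In the first case $D$ is $k$, $k[x]$ or $k[x^{\pm1}]$, by Lemma \ref{ore}. In the second case $D^U$ is finite over a finitely generated central subalgebra, hence so is $D$, by Lemmas \ref{ore} and \ref{pi}. In both cases $D$ has a nonzero finite dimensional right module $S$. By Lemma \ref{restr}, $S\ot_DY$ is a nonzero finite dimensional right $A$-module.
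\end{proof}

We can now prove our first classification result.

\begin{theorem}\label{solvthm}
Suppose that $\dim G\le 1$, or that ${\rm char}(k)=p$, $G$ is solvable, and either $k=\Fp$ or $G$ has rank $\le 1$. Then $(\cH,B)\mapsto\cN(\cH,B)$ is a bijection between equivalence classes of pairs and equivalence classes of all indecomposable exact module categories over $\sRep(\cG)$.
\end{theorem}

\begin{proof}
If $k=\Fp$, every element of $k^\times$ is a root of unity. If $G$ has rank $\le 1$, then $L_D$ is cyclic and $c_D=1$. So the theorem follows from Propositions \ref{dict} and \ref{crit} and Theorem \ref{geomthm}.
\end{proof}

\begin{example}
Theorem \ref{solvthm} applies to all unipotent supergroup schemes over any $k$ of characteristic $p$. Over $\Fp$ it applies to $GL(1|1)$, to the Borel subgroups of $GL(m|n)$, and to their products with Frobenius kernels of $GL(m|n)$.
\end{example}

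\section{Toral twists}\label{twists}

In this section $k$ is any algebraically closed field of characteristic $p>2$, and $\cG$ is connected and virtually solvable. The roots of unity form a divisible subgroup of $k^\times$. We fix a complement $Q\subset k^\times$ to it. The group $Q$ is uniquely divisible, and it is trivial only for $k=\Fp$.

\subsection{Semi-invariants}
Let $A$ be an exact division algebra over $\cG$. An even $\cG$-semi-invariant of weight $\chi$ in $A$ is a morphism $\chi\ot A\to A$. So the weights of the nonzero ones form the subgroup
$$L:=\{\chi\in X(\cG)\mid\chi\ot A\cong A\}.$$
For each $\chi\in L$ there is an even semi-invariant unit $e_\chi$ of weight $\chi$, unique up to a scalar. Define $c_A$ by $e_\chi e_{\chi'}=c_A(\chi,\chi')e_{\chi'}e_\chi$.

\begin{lemma}\label{comm}
The following hold:
\begin{enumerate}
\item Every character of $G$ has a positive power that extends to $\cG$.
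\item Let $Y$ be a composition factor of $A$ in $\Mod_G(A)$. Then the subgroups $L|_G$ and $L_Y:=\{\psi\mid\psi\ot Y\cong Y\}$ of $X(G)$ are commensurable.
\item If the values of $c_A$ are roots of unity, then $A$ has a nonzero finite dimensional module.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel of $\cO(\cG)\to\cO(G)$ is nilpotent. So if $f$ is an even lift of a character of $G$, then $f^{p^r}$ is grouplike for large $r$.

(2) We use repeatedly that if a character fixes an object of finite length, then a positive power of it fixes each composition factor. In particular, a power of any $\chi\in L$ fixes $Y$. Conversely, let $\psi\in L_Y$. By (1), we may assume that $\psi$ extends to $\chi\in X(\cG)$. Then $\chi$ fixes $\Ind_G^{\cG}Y$, so a power of $\chi$ fixes some simple object $X\in\Mod_{\cG}(A)$. This power fixes $V\ot X$ for all $V$, so a further power fixes $A$.

(3) Let $Y$ and $D$ be as in \ref{body}, so that $L_D=L_Y$. The space of even $G$-invariants in $Y$ is the space of morphisms $A\to Y$. It is thus nonzero and finite dimensional. For $\chi\in L$ with $\chi|_G\in L_D$, it is preserved by the invertible operator $y\mapsto d_{\chi|_G}\,y\,e_\chi^{-1}$. Two such operators commute up to the scalar $c_D/c_A$, and taking determinants shows that this scalar is a root of unity. By (2), all values of $c_D$ are roots of unity, and Proposition \ref{crit} applies.
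\end{proof}

\subsection{The construction}
Let $\Lambda$ be a lattice, let $T$ be the torus with character group $\Lambda$, and let $\beta:\Lambda\times\Lambda\to Q$ be an alternating bicharacter. A $(\cG\times T)$-algebra is a $\cG$-algebra $E=\bigoplus_\lambda E_\lambda$ graded by $\Lambda$. Let $E_\beta$ be $E$ with the product
$$a*b:=\beta(\lambda,\mu)^{1/2}ab,\qquad a\in E_\lambda,\ b\in E_\mu,$$
where the square root is taken in $Q$. The same formula twists graded modules. It gives an equivalence
\begin{equation}\label{tweq}
\Mod_{\cG\times T}(E)\cong\Mod_{\cG\times T}(E_\beta),
\end{equation}
which commutes with the action of $\sRep(\cG)$ and, up to isomorphism, with shifts of degree. A graded module is projective if and only if it is a graded summand of a graded free module. So (\ref{tweq}) preserves projectivity over the algebra. Consequently, $E$ is an exact division algebra over $\cG\times T$ if and only if $E_\beta$ is.

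\begin{definition}\label{datum}
A {\em toral datum} is a quadruple $(\Lambda,\beta,\cK,B)$. Here $\beta$ is non-degenerate, and $(\cK,B)$ is a pair for $\cG\times T$ such that $\cK\to T$ is surjective and $\cK\cap T$ is finite. We set
$$\cN(\Lambda,\beta,\cK,B):=\fmod_{\cG}(E_\beta),\qquad E:=\Ind_{\cK}^{\cG\times T}B.$$
\end{definition}

Let $\widetilde\Lambda\subset\Lambda\ot\mathbb{Q}$ be a lattice containing $\Lambda$, and let $\widetilde T\to T$ be the corresponding isogeny. We can {\em pull back} a toral datum by extending $\beta$ to $\widetilde\Lambda$ and replacing $\cK$ with its preimage in $\cG\times\widetilde T$. This does not change $E_\beta$. Two toral data are {\em equivalent} if, after suitable pull-backs, there is an isomorphism $(\Lambda,\beta)\cong(\Lambda',\beta')$ under which the pairs $(\cK,B)$ and $(\cK',B')$ are equivalent. Graded Morita equivalences survive twisting, so equivalent data give equivalent module categories.

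\begin{proposition}\label{twexact}
The category $\cN(\Lambda,\beta,\cK,B)$ is an indecomposable exact module category over $\sRep(\cG)$. Its simple objects are the simple objects of $\Mod_{\cG\times T}(E_\beta)$ with the grading forgotten.
\end{proposition}

\begin{proof}
We may assume that $B$, and hence $E$ and $E_\beta$, are exact division algebras over $\cK$ and $\cG\times T$, respectively. Let $Y$ be a simple object of $\Mod_{\cG\times T}(E_\beta)\cong\Mod_{\cK}(B)$. It corresponds to a finite dimensional $B$-module. A maximal torus in the body of $\cK$ surjects onto $T$. Comparing its weights, we see that the shifts $\lambda\ot Y$, $\lambda\in\Lambda$, are pairwise non-isomorphic.

The functor $\Ind_{\cG}^{\cG\times T}$ is exact and faithful, and it sends the ungraded module $Y$ to $\bigoplus_\lambda\lambda\ot Y$. It sends an ungraded subobject of $Y$ to a subobject of this multiplicity-free semisimple object that is stable under multiplication by $\cO(T)=k\Lambda$. Since $\Lambda$ permutes the summands transitively, $Y$ is simple in $\Mod_{\cG}(E_\beta)$. By adjunction, its endomorphisms there are scalars.

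Thus a graded composition series of $V\ot E_\beta$ is a composition series in $\Mod_{\cG}(E_\beta)$. So $E_\beta$ is an exact division algebra over $\cG$, and Proposition \ref{dict} applies.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{toral}
Let ${\rm char}(k)=p>2$, and let $\cG$ be connected and virtually solvable. The assignment $(\Lambda,\beta,\cK,B)\mapsto\cN(\Lambda,\beta,\cK,B)$ is a bijection between equivalence classes of toral data and equivalence classes of indecomposable exact module categories over $\sRep(\cG)$. The geometrical ones are those with $\Lambda=0$.
\end{theorem}

\begin{proof}
Let $A$ be an exact division algebra over $\cG$. We first attach to it a canonical grading.

The automorphisms $\sigma_\chi(a):=e_\chi ae_\chi^{-1}$, $\chi\in L$, commute with $\cG$ and with each other. They act locally finitely, since $\Hom_{\cG}(V,A)$ is finite dimensional for every $V$. Decompose $A$ into joint generalized eigenspaces, and group together those whose eigenvalues have the same projection to $Q$. We obtain an algebra grading by $\cG$-submodules
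\begin{equation}\label{cangr}
A=\bigoplus_{\xi\in\Hom(L,Q)}A_\xi.
\end{equation}
Let $q$ be the projection of $c_A$ to $Q$. Then $e_\chi$ has degree $q(-,\chi)$. Let $\Lambda_0$ be the group of these degrees, and let $\Lambda:=\{\xi\mid A_\xi\ne 0\}$.

We claim that $\Lambda$ is a lattice containing $\Lambda_0$ with finite index. If $\xi\in\Lambda$, then $A_\xi A$ is a nonzero $\cG$-stable right ideal, so $1\in A_\xi A_{-\xi}$. Hence $\Lambda$ is a group. It is torsion-free, as $Q$ is.

Each nonzero $A_\xi$ contains a homogeneous $G$-semi-invariant $a\ne 0$, say of weight $\psi$. Up to parity, left multiplication by $a$ is a nonzero morphism $\psi\ot A\to A$ in $\Mod_G(A)$. So, up to parity, $\psi$ carries some composition factor of $A$ to some composition factor of $A$. By Lemma \ref{comm}(2), such $\psi$ lie in finitely many cosets of $L|_G$. Multiplying $a$ by a suitable $e_\chi$, we move $\psi$ into a fixed finite set and change $\xi$ by an element of $\Lambda_0$. The $G$-semi-invariants of a given weight form a finite dimensional space, so they have only finitely many degrees. This proves the claim.

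The bicharacter $q$ descends to a non-degenerate one on $\Lambda_0$, and extends uniquely to $\beta:\Lambda\times\Lambda\to Q$. Let $T$ be the torus with character group $\Lambda$, and set $E:=A_{\beta^{-1}}$. Thus $A=E_\beta$.

Graded subobjects are subobjects, so $A$ is an exact division algebra over $\cG\times T$. Hence so is $E$. The even semi-invariants of $E$ are the multiples of the $e_\chi$, and in $E$ they commute up to roots of unity. Applying Lemma \ref{comm}(3) and Theorem \ref{geomthm} to $\cG\times T$, we get
$$E\cong\Ind_{\cK}^{\cG\times T}B$$
for some pair $(\cK,B)$.

If $\cK\to T$ were not surjective, a nonzero element of $\Lambda$ would be trivial on $\cK$. It would give an even $\cG$-invariant of nonzero degree in $A$, whereas the even invariants of $A$ are scalars. If $\cK\cap T$ contained a nontrivial torus, this torus would act on $E$ with only the finitely many weights it has on $B$. This is impossible, since $E_\lambda\ne 0$ for all $\lambda\in\Lambda$. So $(\Lambda,\beta,\cK,B)$ is a toral datum, and the assignment is surjective.

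To prove injectivity, consider any toral datum and a simple object $Y$ of $\cN(\Lambda,\beta,\cK,B)$. By Proposition \ref{twexact}, $Y$ comes from a simple object $Y_0\in\fmod_{\cK}(B)$, and
$$\underline{\Hom}(Y,Y)=E'_\beta,\qquad E':=\Ind_{\cK}^{\cG\times T}\End_B(Y_0).$$
We show that the given grading and bicharacter of $E'_\beta$ are the canonical ones. Let $S$ be a maximal torus in the body of $\cK$. A character of $\cK$ that is trivial on $S$ has finite order, because $\cK$ is virtually solvable. Note also that a character of $\cG\times T$ that is trivial on $\cK$ defines a central semi-invariant unit of $E'$.

Let $e\in E'_\beta$ be an even $\cG$-semi-invariant unit. It is unique up to a scalar, so it is homogeneous, say of degree $\lambda$. Its weight as a $(\cG\times T)$-semi-invariant fixes $Y_0$, so it is trivial on $S$. Hence a power of $e$ is central in $E'$. Therefore the eigenvalues of conjugation by $e$ on the degree $\mu$ part of $E'_\beta$ project to $\beta(\lambda,\mu)\in Q$.

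Moreover, the degrees $\lambda$ arising in this way span $\Lambda\ot\mathbb{Q}$. Indeed, $S\to G/U$ has finite kernel, as $\cK\cap T$ is finite. So by Lemma \ref{comm}(1), every element of $\Lambda$ has a positive multiple that agrees on $\cK$ with a character of $\cG$.

Since $\beta$ is non-degenerate, the decomposition (\ref{cangr}) of $E'_\beta$ is the given one. Thus the $\cG$-algebra $\underline{\Hom}(Y,Y)$ determines $\Lambda\ot\mathbb{Q}$, the form $\beta$, and the graded algebra $E'$. An equivalence between the module categories of two toral data therefore gives, after pull-back, an isomorphism between the corresponding $(\cG\times T)$-algebras $E'$. By Lemma \ref{fiber}(2), the data are equivalent.

Finally, if $\Lambda\ne 0$, then $E'_\beta$ contains two units whose commutator is a scalar of infinite order. Taking determinants shows that it has no nonzero finite dimensional module.
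\end{proof}

\section{Non-geometrical module categories}\label{nongeom}

In this section $\cG$ is arbitrary. By Proposition \ref{dict} and Lemmas \ref{fd} and \ref{fiber}, we obtain a non-geometrical module category from any subgroup $H\subset G$ with affine quotient and any exact division algebra $E$ over $H$ that has no nonzero finite dimensional module.

\subsection{Solvable subgroups}\label{small}
Let $H$ be smooth, connected and solvable. Let $E$ be a purely even $H$-algebra with $E^H=k$ in which all nonzero semi-invariants are invertible. Then $E$ is an exact division algebra. Indeed, $E$ is a simple object by the Lie--Kolchin theorem, and $V\ot E$ is filtered by the simple free modules $\chi\ot E$ and their parity shifts. This applies to the following algebras.
\begin{enumerate}
\item $H=\Gm^2$ acts by scaling the generators of the quantum torus with relation $xy=qyx$, where $q\in k^\times$ has infinite order.
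\item In characteristic $0$, $H=\Ga^2$ acts by translations on the Weyl algebra with relation $[x,y]=1$.
\item In characteristic $0$, any semidirect product $H=\Gm\ltimes\Ga$ acts on the algebra generated by $e^{\pm1}$ and $x$ with $[x,e]=e$. Here $\Gm$ scales $e$ and fixes $x$, while $t\in\Ga$ fixes $e$ and sends $x$ to $x+te^n$, for a suitable $n\in\mathbb{Z}$.
\end{enumerate}
Taking determinants in (1), and traces in (2) and (3), shows that these algebras have no nonzero finite dimensional modules.

\subsection{Non-solvable groups}\label{nonsolv}
Suppose $G$ is not solvable. Then $G/R_u(G)$ contains a subgroup $\overline H$ isomorphic to $SL_2$ or $PGL_2$. Let $H\subset G$ be its preimage. The quotient $G/H$ is affine, being a quotient of a reductive group by a reductive subgroup. Hence $\cG/H$ is affine. The simple $H$-modules are the simple $\overline H$-modules $L(a)$, where $a\ge 0$ is the highest weight.

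\begin{example}\label{bichon}
Let ${\rm char}(k)=0$. By \cite{Bi}, $\Rep(SL_2)$ has a fiber functor $F$ with $\dim F(L(1))=3$. Restrict $F$ to $\Rep(\overline H)$, and let $E$ be the internal endomorphism algebra of the simple object of the resulting module category. Then $V\ot E\cong E^{\oplus\dim F(V)}$ for $V\in\Rep(\overline H)$, so $E$ is an exact division algebra over $H$.

If $E$ had a nonzero module $S$ of finite dimension, it would embed into $\End(S)\ot\cO(\overline H)$. Counting maps from $L(1)^{\ot 2n}$ would give $9^n\le(\dim S)^2\,4^n$ for all $n$, which is absurd.
\end{example}

A {\em dimension function} on a module category is an additive function $d$, positive on nonzero objects, such that $d(V\ot Y)=\dim_k(V)d(Y)$ for all $V$ and $Y$. The categories $\cN(\cH,B)$ have one, while Example \ref{bichon} does not.

From now on ${\rm char}(k)=p>2$. For an infinite set $J$ of even nonnegative integers, consider the $H$-algebra
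$$E_J:=\bigotimes_{j\in J}\End\bigl(L(2)^{(j)}\bigr),$$
where $(j)$ denotes the $j$th Frobenius twist, and the infinite tensor product is the union of the finite ones. Set $\cM_J:=\fmod_H(E_J)$.

\begin{theorem}\label{tails}
Let ${\rm char}(k)=p>2$, and suppose $G$ is not solvable. Then the following hold:
\begin{enumerate}
\item $\cM_J$ is an indecomposable exact module category over $\sRep(\cG)$. It is not geometrical, and it has a dimension function with values in $\mathbb{Z}[1/3]$.
\item $\cM_J\cong\cM_{J'}$ if and only if $J$ and $J'$ differ by a finite set.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For even $n\le n'$, set
$$S_{n,n'}:=\bigotimes_{j\in J,\ n\le j<n'}L(2)^{(j)},\qquad S_n:=S_{0,n}.$$
Then $E_J=\bigcup_n\End(S_n)$. The functor $W\mapsto W\ot S_n^*$ is an equivalence $\sRep(H)\cong\fmod_H(\End(S_n))$. Extending scalars to $E_J$ gives an exact functor
$$W\mapsto Y(W,n):=\bigcup_{n'\ge n}(W\ot S_{n,n'})\ot S_{n'}^*,$$
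whose values are projective $E_J$-modules.

Let $W=L(a)$ with $a<p^n$. By Steinberg's tensor product theorem \cite[II.3.17]{J}, $W\ot S_{n,n'}$ is simple for every $n'$. A nonzero subobject of $Y(W,n)$ meets all sufficiently large terms of the union, so it contains them. Hence $Y(W,n)$ is simple. An endomorphism of $Y(W,n)$ sends the generating subspace $W\ot S_n^*$ into some term of the union. It therefore restricts to an endomorphism of that term, and is a scalar. In particular, $E_J=Y(k,0)$ is simple.

For $V\in\sRep(H)$ we have $V\ot E_J=Y(V\ot S_n,n)$. The highest weight of $S_n$ is at most $2p^n/(p^2-1)\le p^n/4$. So for large $n$, all composition factors of $V\ot S_n$ have highest weight $<p^n$. Hence $V\ot E_J$ has finite length, and its composition factors are the simple objects above and their parity shifts. Thus $E_J$ is an exact division algebra.

Since $J$ is infinite, $E_J$ contains unital matrix subalgebras of unbounded size, so it has no nonzero finite dimensional module. The rank of finitely generated projective $E_J$-modules, normalized by $d(E_J)=1$, is a dimension function. It is given by $d(Y(W,n))=\dim W/\dim S_n$.

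(2) Removing finitely many tensor factors from $E_J$ is an equivariant Morita equivalence, which proves one implication. For the other, set $J_{\ge r}:=\{j\in J\mid j\ge r\}$. An equivalence $\cM_J\cong\cM_{J'}$ sends $E_J$ to a simple object of $\cM_{J'}$. Up to parity, this object is $Y(W,n)$ with $W=L(a)$ and $a<p^n$. Its algebra of $E_{J'}$-linear endomorphisms is $\End(W)\ot E_{J'_{\ge n}}$.

The group $H$ acts on all these algebras through its quotient $PGL_2$, whose automorphisms are inner. So by Lemma \ref{fiber}(2),
$$E_J\cong\End(W)\ot E_{J'_{\ge n}}$$
as $PGL_2$-algebras. Take invariants under the $r$th Frobenius kernel, for $r\ge n$. A simple module of highest weight $<p^r$ remains simple over this kernel \cite[II.3.15]{J}, so we get $E_{J_{\ge r}}\cong E_{J'_{\ge r}}$. Finally, $r\in J$ if and only if the $(r+1)$st Frobenius kernel acts nontrivially on $E_{J_{\ge r}}$. Hence $J_{\ge n}=J'_{\ge n}$.
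\end{proof}

\subsection{When all exact module categories are geometrical}
We now combine Theorem \ref{solvthm} with the above constructions.

\begin{theorem}\label{main}
Let $\cG$ be an affine supergroup scheme of finite type over $k$, with body $G$. The following are equivalent:
\begin{enumerate}
\item Every indecomposable exact module category over $\sRep(\cG)$ is geometrical.
\item Every indecomposable exact module category over $\sRep(\cG)$ is equivalent to $\cN(\cH,B)$ for a pair $(\cH,B)$, unique up to equivalence.
\item Either ${\rm char}(k)=0$ and $\dim G\le 1$; or ${\rm char}(k)=p$, $G$ is solvable, and $k=\Fp$ or $G$ has rank $\le 1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{solvthm}, (3) implies (2), and clearly (2) implies (1). Suppose (3) fails.

If $G$ is not solvable, then Example \ref{bichon} or Theorem \ref{tails} gives a non-geometrical module category. So let $G$ be solvable; then all its subgroups have affine quotient. In characteristic $p$, the group $G$ contains $\Gm^2$ and $k^\times$ has an element of infinite order, so \ref{small}(1) applies. In characteristic $0$ we have $\dim G\ge 2$. Then $G$ contains $\Gm^2$, $\Ga^2$ or a semidirect product $\Gm\ltimes\Ga$, and one of the examples in \ref{small} applies.
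\end{proof}

\begin{remark}
Over $\Fp$ we obtain a dichotomy. If $G$ is solvable, then $\sRep(\cG)$ has countably many indecomposable exact module categories up to equivalence, since there are countably many pairs. Otherwise it has continuum many with a dimension function. In particular, for non-solvable $G$ a classification of the module categories with a dimension function has to involve infinite sequences of Steinberg digits, in addition to subgroup schemes and $2$-cocycles.
\end{remark}

\begin{thebibliography}{MZ}

\bibitem[Bi]{Bi} J. Bichon. The representation category of the quantum group of a non-degenerate bilinear form. {\em Comm. Algebra} {\bf 31} (2003), 4831--4851.

\bibitem[BZ]{BZ} K. A. Brown and J. J. Zhang. Iterated Hopf Ore extensions in positive characteristic. arXiv:2004.14702.

\bibitem[CM]{CM} A. Crachiola and L. Makar-Limanov. On the rigidity of small domains. {\em J. Algebra} {\bf 284} (2005), 1--12.

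\bibitem[EG]{EG} P. Etingof and S. Gelaki. On cotriangular Hopf algebras. {\em Amer. J. Math.} {\bf 123} (2001), 699--713.

\bibitem[EO]{EO} P. Etingof and V. Ostrik. Finite tensor categories. {\em Mosc. Math. J.} {\bf 4} (2004), 627--654.

\bibitem[G1]{G1} S. Gelaki. Module categories over affine group schemes. {\em Quantum Topology} {\bf 6} (2015), 1--37.

\bibitem[G2]{G2} S. Gelaki. Module categories over affine supergroup schemes. arXiv:1909.10908.

\bibitem[G3]{G3} S. Gelaki. Twisting of affine algebraic groups, III. arXiv:2610.29948.

\bibitem[G4]{G4} S. Gelaki. Hopf $2$-cocycles for certain affine algebraic reductive groups. arXiv:2607.18599.

\bibitem[H]{H} W. J. Haboush. Central differential operators on split semi-simple groups over fields of positive characteristic. {\em Lecture Notes in Math.} {\bf 795} (1980), 35--85.

\bibitem[J]{J} J. C. Jantzen. Representations of algebraic groups, 2nd edition. {\em Mathematical Surveys and Monographs} {\bf 107}, AMS, 2003.

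\bibitem[LP]{LP} C. Lomp and D. Pansera. A note on a paper by Cuadra, Etingof and Walton. arXiv:1506.07766.

\bibitem[Ma]{Ma} A. Masuoka. The fundamental correspondences in super affine groups and super formal groups. {\em J. Pure Appl. Algebra} {\bf 202} (2005), 284--312.

\bibitem[MZ]{MZ} A. Masuoka and A. N. Zubkov. Quotient sheaves of algebraic supergroups are superschemes. {\em J. Algebra} {\bf 348} (2011), 135--170.

\bibitem[Z]{Z} A. N. Zubkov. Affine quotients of supergroups. {\em Transform. Groups} {\bf 14} (2009), 713--745.

\end{thebibliography}
\end{document}
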